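\documentclass[12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\REG}{\mathsf{REG}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{frontmatter}

\title{Cayley Polynomial--Time Computability\\ from the Word Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berdinsky, Elder and Kruengthomya proved that finitely generated nilpotent
groups, the wreath product $\Z_2\wr\Z^2$ and Thompson's group $F$ are
$\REG$--Cayley polynomial--time computable, and that for $F$ the normal form
can be chosen quasigeodesic. We give a short self--contained proof. We first
show that every finitely generated group with polynomial--time word problem is
$\REG$--Cayley polynomial--time computable: it is enough to number the elements
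in breadth--first order and to write the numbers in unary. We then obtain the
quasigeodesic normal form for $F$ from a Cantor--Bernstein argument.
\end{abstract}

\end{frontmatter}

\section{Introduction}

What does it take to name the elements of a group by the strings of a regular
language, so that the name of $gs$, for a generator $s$, is computed from the
name of $g$ in polynomial time? Berdinsky, Elder and Kruengthomya \cite{BEK}
called groups with such names $\REG$--Cayley polynomial--time computable, as a
generalisation of the Cayley automatic groups of Kharlampovich, Khoussainov and
Miasnikov \cite{KKM}. They showed that this class contains all finitely
generated (f.g.) nilpotent groups, $\Z_2\wr\Z^2$ and Thompson's group $F$. In
each case they took a normal form specific to the group and examined how
multiplication changes it.

In this paper we show that a polynomial--time solution of the word problem is
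all that is needed. Give the $n$th element found by a breadth--first search of
the Cayley graph the name $1^n$. The language of names is $1^*$, and an
algorithm given the input $1^n$ has enough time to repeat the search from the
beginning.

{\it Contribution and paper outline.}
In Section~\ref{sec:defs} we recall the definitions and state the result of
\cite{BEK} that we reprove, Theorem~\ref{thm:main}. It is announced in the
abstract of \cite{BEK} and obtained at the end of Section~4 there.

In Section~\ref{sec:unary} we carry out the argument above, see
Theorem~\ref{thm:unary}. In
Propositions~\ref{prop:nil}, \ref{prop:wr} and~\ref{prop:F} we solve the three
word problems directly. This proves that all three kinds of groups belong to the
class.

In Section~\ref{sec:quasi} we prove the remaining assertion of
Theorem~\ref{thm:main}, that the normal form for $F$ can be made quasigeodesic.
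Section~\ref{sec:conclusion} is a brief conclusion. Apart from definitions, the
only fact that we take from the literature is that $F$, described by pairs of
trees, is a f.g.\ group.

{\it Related work.}
For nilpotent groups the proof in \cite{BEK} uses Hall's multiplication
polynomials \cite{Hall57}, a torsion--free subgroup of finite index and a
closure theorem for finite extensions. For $\Z_2\wr\Z^2$ it uses the spiral
representation of Berdinsky and Khoussainov \cite{BK}. For $F$ it uses the
counter automata of Elder and Taback \cite{ET16}, their algorithm for counter
graph automatic groups \cite{ET14} and, through \cite{ET16}, Burillo's metric
estimate \cite{Burillo}. None of these is needed here. Kruengthomya and
Berdinsky \cite{KB} later built two--tape machines for the same normal forms of
$\Z_2\wr\Z^2$ and $F$. Their machines run in linear time, a sharper bound which
we do not recover.

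Our tools are classical. Breadth--first numbering is used to standardise coset
tables \cite{Sims}. Unary domains are common in the theory of polynomial--time
structures surveyed by Cenzer and Remmel \cite{CR}, and Alaev \cite{Alaev}
described the f.g.\ structures which have polynomial--time presentations. We
have not found Theorem~\ref{thm:unary} in the literature. The three word
problems are well known to be solvable in polynomial time, see, e.g.,
\cite{EEO,SU}; we use Hall's collection process \cite{Hall34} and the usual
multiplication of tree pairs \cite{CFP}. Taback and Younes \cite{TY} encoded
reduced tree pairs by a quasigeodesic language which is not context--free. We
pass from a similar encoding to a regular one by the polynomial--time
Cantor--Bernstein argument of Berman and Hartmanis \cite{BH}.

\section{Cayley Polynomial--Time Computable Groups}
\label{sec:defs}

Throughout, $G$ is a group with identity $e$ and a finite generating set
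$S=S^{-1}$. We write $d_S(g)$ for the least length of a word over $S$
representing $g$, and $\epsilon$ for the empty string. The word problem asks
whether a given word over $S$ represents $e$. Polynomial time has the same
meaning for one--tape and multi--tape Turing machines, so we describe algorithms
without reference to tapes.

\begin{definition}[\cite{BEK}]
A \emph{$\REG$--Cayley polynomial--time computable representation} of $G$ is a
bijection $\psi:L\to G$, where $L\subseteq\Sigma^*$ is a regular language over a
finite alphabet, with the following property. For each $s\in S$ there is a
polynomial--time computable function $f_s:\Sigma^*\to\Sigma^*$ such that
\[
 f_s(w)\in L \quad\text{and}\quad \psi(f_s(w))=\psi(w)s
 \qquad\text{for all } w\in L .
\]
A group with such a representation is called \emph{$\REG$--Cayley
polynomial--time computable}. The representation has \emph{quasigeodesic normal
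form} if $|w|\leqslant C(d_S(\psi(w))+1)$ for some constant $C$ and all
$w\in L$.
\end{definition}

Each generator in one finite generating set is a fixed word in any other. Hence
neither these notions nor the solvability of the word problem in polynomial time
depend on $S$.

\begin{theorem}[Berdinsky, Elder and Kruengthomya \cite{BEK}]
\label{thm:main}
All f.g.\ nilpotent groups, the wreath product $\Z_2\wr\Z^2$ and Thompson's
group $F$ are $\REG$--Cayley polynomial--time computable. For $F$ the
representation can be chosen to have quasigeodesic normal form.
\end{theorem}

\section{Groups with Polynomial--Time Word Problem}
\label{sec:unary}

\subsection{Unary Normal Form}

\begin{theorem}[Unary normal form]
\label{thm:unary}
If the word problem of a f.g.\ group $G$ is solvable in polynomial time, then
$G$ is $\REG$--Cayley polynomial--time computable.
\end{theorem}

\begin{proof}
For finite $G$ take a finite language, so assume that $G$ is infinite. We build
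a list of words $w_0,w_1,\dots$ over $S$, starting with $w_0=\epsilon$. At stage
$i=0,1,\dots$ we run through $s\in S$ in a fixed order and append $w_is$ to the
list, unless a word representing the same element is already there.

A subset of $G$ which contains $e$ and is closed under right multiplication by
$S$ is all of $G$. Therefore $w_i$ exists when stage $i$ begins, since otherwise
$w_0,\dots,w_{i-1}$ would represent all of $G$. For the same reason the whole
list represents every element of $G$, and by construction it does so only once.
Let $\psi(1^n)$ be the element represented by $w_n$. Then $\psi:1^*\to G$ is a
bijection.

To compute $f_s(1^n)$, run stages $0,\dots,n$ and output $1^m$, where $w_m$ is
the word in the list which equals $w_ns$ in $G$. These stages produce at most
$N=1+|S|(n+1)$ words, each of length at most $n+1$. So we solve at most $N^2$
instances of the word problem, each of length at most $2n+2$. This takes time
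polynomial in $n$, the length of the input.
\end{proof}

\subsection{Examples}

By Theorem~\ref{thm:unary}, the first assertion of Theorem~\ref{thm:main}
follows from the next three propositions.

\begin{proposition}[Nilpotent groups]
\label{prop:nil}
The word problem of a f.g.\ nilpotent group $G$ is solvable in polynomial time.
\end{proposition}

\begin{proof}
Let $G=\gamma_1\geqslant\dots\geqslant\gamma_{c+1}=\{e\}$ be the lower central
series. The \emph{depth} of $g\neq e$ is the largest $t$ with $g\in\gamma_t$. A
nontrivial commutator $[x,y]=x^{-1}y^{-1}xy$ is deeper than both $x$ and $y$. So
the closure of $S$ under commutators is finite, and it is symmetric because
$[x,y]^{-1}=[y,x]$. List its nontrivial elements as
$a_1^{\pm1},\dots,a_m^{\pm1}$ in order of nondecreasing depth, and use them as
letters. The commutator of two letters is either trivial or a letter of larger
index than both.

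We show by downward induction on $i$ that words in
$a_i^{\pm1},\dots,a_m^{\pm1}$ can be tested for triviality in polynomial time.
For $i=m+1$ there is only the empty word. Let $i\leqslant m$, put $a=a_i$, and
call the letters of index greater than $i$ \emph{later}. Given a word $w$ of
length $n$, take its letters $a^{\pm1}$ from left to right and move each of them
to the left of all later letters $x$ by the rule
\[
 x\,a^{\pm1}\ \longrightarrow\ a^{\pm1}\,x\,[x,a^{\pm1}],
\]
omitting trivial commutators. Call the new letter a child of $x$. It is a later
letter, deeper than $x$. Each letter is passed at most $n$ times, so it has at
most $n$ children, and there are at most $c$ generations. Hence at most
$n+n^2+\dots+n^c$ letters ever appear. In polynomial time we obtain $w=a^kv$ in
$G$, where $|k|\leqslant n$ and $v$ is a word in later letters.

Let $H$ be the subgroup generated by the later letters. Then
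$\{\ell\in\Z\mid a^\ell\in H\}=d\Z$ for some $d\geqslant0$. Fix, independently
of $w$, a word $z$ in later letters representing $a^d$. If $k\notin d\Z$, then
$w\neq e$ in $G$. Otherwise $k=qd$ with $|q|\leqslant n$, and $w$ equals
$z^qv$. This is a word of polynomial length in later letters, so the induction
hypothesis applies.
\end{proof}

\begin{proposition}[The wreath product]
\label{prop:wr}
The word problem of $\Z_2\wr\Z^2$ is solvable in polynomial time.
\end{proposition}

\begin{proof}
A word of length $n$ in the standard generators describes a walk of at most $n$
steps from the origin of $\Z^2$, during which lamps are switched at some of the
visited points. The word represents $e$ if and only if the walk ends at the
origin and each lamp is switched an even number of times. We check this by
following the walk.
\end{proof}

We recall the description of $F$ by pairs of trees \cite{CFP}. A \emph{tree} is
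a finite, possibly empty, prefix--closed set $T\subset\{0,1\}^*$; its elements
are called \emph{carets}. Its \emph{leaves} are the strings outside $T$ whose
proper prefixes all lie in $T$. There are $|T|+1$ leaves, and each infinite
binary sequence begins with exactly one of them. A \emph{pair} $(T,U)$ consists
of two trees with $|T|=|U|$. If their leaves in lexicographic order are
$u_0,\dots,u_n$ and $v_0,\dots,v_n$, then the pair represents the permutation
$u_i\xi\mapsto v_i\xi$ of the set of infinite binary sequences. These
permutations form the f.g.\ group $F$. In a product $gs$ we apply $g$ first.

Adding $u_i$ to $T$ and $v_i$ to $U$ does not change the permutation. We call
this an \emph{expansion}. A pair is \emph{reduced} if it is not an expansion of
another pair, that is, if there are no $i,u,v$ with $(u_i,u_{i+1})=(u0,u1)$ and
$(v_i,v_{i+1})=(v0,v1)$.

\begin{proposition}[Thompson's group]
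\label{prop:F}
Each $g\in F$ is represented by exactly one reduced pair $(T,U)$. We have
$|T|\leqslant C d_S(g)$ for a constant $C$, and for $s\in S$ the reduced pair of
$gs$ is computed from $(T,U)$ in time polynomial in $|T|$. In particular, the
word problem of $F$ is solvable in polynomial time.
\end{proposition}

\begin{proof}
A reduced pair $(T,U)$ for $g$ is obtained from any pair by undoing expansions.
Call a string $u$ \emph{linear} if there is a string $v$ such that $g$ sends
$u\xi$ to $v\xi$ for all $\xi$. A string outside $T$ extends a leaf, so it is
linear. If some caret of $T$ were linear, then so would be a longest caret $u$
extending it. Then $u0,u1$ would be leaves matched with leaves $v0,v1$, which is
impossible in a reduced pair. So $T$ is the set of nonlinear strings. Thus $g$
determines $T$, and hence also $U$.

Let $(V,W)$ be the reduced pair of $s$. Expand $(T,U)$ to $(T',U\cup V)$ and
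$(V,W)$ to $(U\cup V,W')$, adding the missing carets in order of length. Then
$(T',W')$ represents $gs$, and $|T'|\leqslant|T|+|V|$. Reducing this pair gives
the reduced pair of $gs$, and all of this takes polynomial time. Let $C$ be the
maximum of $|V|$ over $s\in S$. Starting from the pair
$(\varnothing,\varnothing)$ of $e$, we compute the reduced pair of a word of
length $n$ in $n$ such steps, and no tree ever has more than $Cn$ carets. The
word represents $e$ if and only if the result is $(\varnothing,\varnothing)$.
\end{proof}

\section{Quasigeodesic Normal Form}
\label{sec:quasi}

A unary normal form cannot be quasigeodesic in a group of superlinear growth, so
the second assertion of Theorem~\ref{thm:main} needs different names. Reduced
pairs are short enough, and it remains only to make their language regular. The
following lemma, a special case of the argument of Berman and Hartmanis
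\cite{BH}, does this without increasing lengths.

\begin{lemma}
\label{lem:chains}
Let $K\subseteq\Sigma^*$ be decidable in polynomial time. Let $j:\Sigma^*\to K$
be an injection with $|j(w)|>|w|$ for all $w$. Suppose that in polynomial time
one can compute $j$, recognise its image and compute $j^{-1}$ on that image.
Then there is a bijection $h:\Sigma^*\to K$ with $|h(w)|\geqslant|w|$ for all
$w$, such that $h$ and $h^{-1}$ are computable in polynomial time.
\end{lemma}

\begin{proof}
The set $\Sigma^*$ is the disjoint union of the chains $r,j(r),j(j(r)),\dots$,
where the \emph{root} $r$ is outside the image of $j$. The root of the chain of
$w$ is found in polynomial time by applying $j^{-1}$ at most $|w|$ times. All
terms of a chain, except possibly the root, lie in $K$. Let $h$ be the identity
on the chains whose root is in $K$, and let $h=j$ on the other chains. Then $h$
maps each chain bijectively onto its intersection with $K$. Its inverse is the
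identity on chains of the first kind and $j^{-1}$ on the others.
\end{proof}

\begin{theorem}[Quasigeodesic normal form for $F$]
\label{thm:F}
The group $F$ has a $\REG$--Cayley polynomial--time computable representation
$\psi:\{0,1\}^*\to F$ with quasigeodesic normal form.
\end{theorem}

\begin{proof}
Encode trees in the usual way: $\kappa(\varnothing)=0$ and, for
$T\neq\varnothing$, $\kappa(T)=1\kappa(T_0)\kappa(T_1)$, where
$T_b=\{u\mid bu\in T\}$. The code has length $2|T|+1$, and reading it from left
to right recovers $T$ and shows where the code ends. So the language $K$ of the
strings $\kappa(T)\kappa(U)$, for reduced pairs $(T,U)$, is decidable in
polynomial time. By Proposition~\ref{prop:F} the natural map $\varphi:K\to F$ is
a bijection, $|x|\leqslant4Cd_S(\varphi(x))+2$ for $x\in K$, and right
multiplication by $s\in S$ is given by a polynomial--time map $m_s:K\to K$.

For a binary string $y$ let $P_y$ be the tree of all prefixes of $y$, including
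$\epsilon$ and $y$. Its only two leaves of the form $u0,u1$ are $y0,y1$, and the
number of leaves preceding them is the number of ones in $y$. This number is
different for $y=0w$ and $y=1w$, so the pair $(P_{0w},P_{1w})$ is reduced. Put
\[
 j(w)=\kappa(P_{0w})\,\kappa(P_{1w})\in K .
\]
Then $|j(w)|=4|w|+10$. We recover $w$ from the longest caret of the first tree,
and we recognise the image of $j$ by recomputing $j(w)$. So
Lemma~\ref{lem:chains} gives a bijection $h:\{0,1\}^*\to K$.

Let $\psi=\varphi\circ h$ and $f_s=h^{-1}\circ m_s\circ h$. Then $f_s$ is
computable in polynomial time, $\psi(f_s(w))=\psi(w)s$, and
$|w|\leqslant|h(w)|\leqslant4Cd_S(\psi(w))+2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The nilpotent representations in \cite{BEK} are built from words in generators.
Such a normal form can also be read off from the proof of
Proposition~\ref{prop:nil}, with torsion allowed. Write $d_i$ for the integer
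$d$ attached to $a_i$. Instead of stopping when $k\notin d\Z$, write $k=qd+r$,
with $0\leqslant r<d$ if $d>0$ and $q=0$ if $d=0$, output $a^r$ and continue
with $z^qv$. Since $r$ is determined by the coset $wH$, this computes in
polynomial time the unique word $a_1^{r_1}\cdots a_m^{r_m}$ equal to $w$ in
which $0\leqslant r_i<d_i$ whenever $d_i>0$. These words form a regular
language.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

We derived the examples of Theorem~\ref{thm:main} from one general fact: a f.g.\
group with polynomial--time word problem is $\REG$--Cayley polynomial--time
computable. Conversely, a representation with quasigeodesic normal form solves
the word problem in polynomial time \cite{BEK}. For $F$ we obtained such a
representation from reduced tree pairs. We do not know whether every f.g.\ group
with polynomial--time word problem has one.

\begin{thebibliography}{99}

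\bibitem{Alaev} P.~E. Alaev, Finitely generated structures computable in
polynomial time, Sibirsk. Mat. Zh. 63 (2022) 953--974.

\bibitem{BEK} D.~Berdinsky, M.~Elder, P.~Kruengthomya, Cayley polynomial--time
computable groups, Inform. and Comput. 288 (2022) 104768; arXiv:2008.02511.

\bibitem{BK} D.~Berdinsky, B.~Khoussainov, Cayley automatic representations of
wreath products, Internat. J. Found. Comput. Sci. 27 (2016) 147--159.

\bibitem{BH} L.~Berman, J.~Hartmanis, On isomorphisms and density of NP and
other complete sets, SIAM J. Comput. 6 (1977) 305--322.

\bibitem{Burillo} J.~Burillo, Quasi-isometrically embedded subgroups of
Thompson's group $F$, J. Algebra 212 (1999) 65--78.

\bibitem{CFP} J.~W. Cannon, W.~J. Floyd, W.~R. Parry, Introductory notes on
Richard Thompson's groups, Enseign. Math. 42 (1996) 215--256.

\bibitem{CR} D.~Cenzer, J.~B. Remmel, Complexity theoretic model theory and
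algebra, in: Handbook of Recursive Mathematics, Vol.~1, North-Holland, 1998.

\bibitem{EEO} M.~Elder, G.~Elston, G.~Ostheimer, On groups that have normal
forms computable in logspace, J. Algebra 381 (2013) 260--281.

\bibitem{ET14} M.~Elder, J.~Taback, $\mathcal C$-graph automatic groups,
J. Algebra 413 (2014) 289--319.

\bibitem{ET16} M.~Elder, J.~Taback, Thompson's group $F$ is 1-counter graph
automatic, Groups Complex. Cryptol. 8 (2016) 21--33.

\bibitem{Hall34} P.~Hall, A contribution to the theory of groups of prime-power
order, Proc. London Math. Soc. 36 (1934) 29--95.

\bibitem{Hall57} P.~Hall, Nilpotent Groups, lectures at the Canadian
Mathematical Congress, University of Alberta, 1957.

\bibitem{KKM} O.~Kharlampovich, B.~Khoussainov, A.~Miasnikov, From automatic
structures to automatic groups, Groups Geom. Dyn. 8 (2014) 157--198.

\bibitem{KB} P.~Kruengthomya, D.~Berdinsky, Cayley linear--time computable
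groups, J. Groups Complex. Cryptol. 15 (2) (2023) 1:1--1:22.

\bibitem{SU} V.~Shpilrain, A.~Ushakov, Thompson's group and public key
cryptography, in: ACNS 2005, Lecture Notes in Comput. Sci. 3531, Springer, 2005.

\bibitem{Sims} C.~C. Sims, Computation with Finitely Presented Groups,
Cambridge University Press, 1994.

\bibitem{TY} J.~Taback, S.~Younes, Tree-based language complexity of Thompson's
group $F$, arXiv:1501.04315.

\end{thebibliography}

\end{document}
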